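\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Purely atomic $L_1$ preduals as quotients]{Purely atomic $L_1$ preduals as quotients of spaces of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

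\begin{abstract}
The $L_1$ preduals with a weak stable unit ball are the purely atomic ones, and the basic examples are the spaces $C(K)$ with $K$ scattered. We decide whether all the others arise from these examples as quotients. Every real or complex isometric predual of $\ell_1$ is, for each $\ep>0$, $(1+\ep)$-isomorphic to a quotient of $C([0,\alpha])$, where $\alpha$ is a countable ordinal depending only on its Szlenk index. This is the purely atomic counterpart of a theorem of Johnson and Zippin, and an example of Alspach shows that $\ep$ cannot be removed. Separability cannot be removed either: we construct a purely atomic $L_1$ predual of density $\aleph_\omega$ which is not isomorphic to a quotient of any $C(K)$ space. Finally we give an isometric predual of $\ell_1$ with Szlenk index $\omega$ which is not isomorphic to a quotient of $c_0$.
\end{abstract}

\maketitle

\section{Introduction}

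A Banach space has a \emph{weak stable unit ball} when convex combinations of relatively weakly open subsets of its closed unit ball remain relatively weakly open. By a recent result of Haller \cite{Hal}, it is enough to test this on slices. The first infinite-dimensional examples were spaces $C_0(K)$, for which the property holds precisely when $K$ is scattered \cite{ABHLP,AL,HKP}. L\'opez-P\'erez and Medina \cite[Theorem 2.3]{LM} then proved that an $L_1$ predual has a weak stable unit ball exactly when it is \emph{purely atomic}, which means that its dual is isometric to some $\ell_1(\Gamma)$. To show how far this class goes beyond the scattered $C(K)$ spaces, they recall that a predual of $\ell_1$ need not be isomorphic to a complemented subspace of any $C(K)$ space \cite{BL}. It remains to know whether the class can be recovered from the scattered $C(K)$ spaces in some other way.

The natural candidate is to take quotients. Johnson and Zippin \cite{JZ1} proved in 1973 that every separable $L_1$ predual is isometric to a quotient of $C(\Delta)$, where $\Delta$ is the Cantor set. In the purely atomic case one would like to replace $\Delta$ by a countable compact space. Alspach \cite{Al1} showed that this is impossible isometrically. The isomorphic statement is known for particular spaces, such as those built by Gasparis \cite{Ga1}. It is also known for complemented subspaces of $C[0,1]$ with separable dual, by work of Benyamini \cite{Be} based on \cite{Zi}, but that argument needs the projection. To our knowledge the general case has been open, and so has the question whether the Johnson--Zippin theorem holds without separability.

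We settle both questions. The main result of Section 2, Theorem \ref{main}, says that every isometric predual $X$ of $\ell_1$ is an almost isometric quotient of $C([0,\alpha])$, for a countable ordinal $\alpha$ given explicitly by the Szlenk index of $X$. Hence a separable $L_1$ predual has a weak stable unit ball if, and only if, it is isomorphic to a quotient of a scattered $C(K)$ space. The proof reads a representing matrix of $X$, in the sense of Lazar and Lindenstrauss \cite{LL}, as a random walk on $\N$. The trajectories of this walk may accumulate on an uncountable set. We show that one can record a part of each trajectory in such a way that the records form a countable compact space and still determine the norm of $X^*$ up to $\ep$.

In Section 3 we construct a nonseparable purely atomic $L_1$ predual which is not isomorphic to a quotient of any $C(K)$ space, scattered or not. In Section 4 we show that the space $C([0,\alpha])$ in the main theorem cannot always be chosen with the same Szlenk index as $X$.

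An $L_1$ predual is a Banach space whose dual is linearly isometric to some $L_1(\mu)$. We write $B_X$ for the closed unit ball of $X$ and $w^*$ for the weak-star topology. The unit vector basis of $\ell_1$ is $(e_n)$, the span of its first $N$ vectors is $\ell_1^N$, and $f(k)$ is the $k$-th coordinate of $f\in\ell_1$. Compact spaces are Hausdorff.

Given $\eta>0$, the Szlenk derived sets $K^\eta_\xi$ of $B_{X^*}$ are defined as follows. We start with $K_0^\eta=B_{X^*}$. The set $K^\eta_{\xi+1}$ is obtained from $K^\eta_\xi$ by removing all its relatively $w^*$-open subsets of diameter at most $\eta$, and we take intersections at limit ordinals. The Szlenk index $\Sz(X)$ is the least $\xi$ such that $K_\xi^\eta=\emptyset$ for every $\eta>0$. It is a countable ordinal when $X^*$ is separable. See \cite{Ro} for this index and for the spaces $C([0,\alpha])$.

A \emph{forest} is a partially ordered set in which the predecessors of each element form a finite chain. The \emph{height} $o(G)$ of a subset $G$ of a forest is the least ordinal $\beta$ for which there is a strictly decreasing map from $G$ into $[0,\beta)$. It exists exactly when $G$ has no infinite chain, and any bound on $o(G)$ includes the assertion that it exists. We need three standard facts about it.

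\begin{lemma}\label{height}
\begin{enumerate}
\item[i)] If there is a strictly increasing map from $G$ into $H$, then $o(G)\leq o(H)$.
\item[ii)] If $G=\bigcup_iG_i$ and elements of different sets $G_i$ are incomparable, then $o(G)=\sup_io(G_i)$.
\item[iii)] A finite union of sets of height less than $\omega^\zeta$ has height less than $\omega^\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only iii) needs an argument. Write $G_s=\{t\in G:t>s\}$ and let $\oplus$ be the natural sum of ordinals. The map $s\mapsto o(G_s)\oplus o(H_s)$ is strictly decreasing on $G\cup H$, and its values are less than $o(G)\oplus o(H)$. The ordinals below $\omega^\zeta$ are closed under $\oplus$.
\end{proof}

\section{Preduals of $\ell_1$}

In this section the scalars are real or complex. Up to Theorem \ref{main}, $X$ is a fixed Banach space with $X^*=\ell_1$ isometrically. We regard $X$ as a closed subspace of $X^{**}=\ell_\infty$, and we write $x(f)$ for $f(x)$.

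Our starting point is the selection theorem which is also the main tool of \cite{LM}. It is due to Lazar and Lindenstrauss in the real case and to Olsen in the complex case. We state the special case that we need.

\begin{theorem}[{\cite[Theorem 2.2]{LL}, \cite{Ol}}]\label{selection}
Let $\phi$ be a $w^*$-lower semicontinuous multivalued map from $B_{X^*}$ to a finite-dimensional space, with nonempty closed convex values. Assume that the graph of $\phi$ is convex and that $\phi(zf)=z\phi(f)$ whenever $|z|=1$. Then, for each $N$, every linear selection of the restriction of $\phi$ to $B_{\ell_1^N}$ extends to a $w^*$-continuous linear selection of $\phi$.
\end{theorem}

The first lemma provides a representing matrix adapted to the basis $(e_n)$. It is essentially known (see \cite{LL,Ga2}; the perturbation step goes back to \cite{MP}), and we prove it in order to cover both scalar fields.

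\begin{lemma}\label{matrix}
There are scalars $a_{nm}$, $1\leq m<n$, with $\sum_m|a_{nm}|\leq1$ for every $n$, such that the contractive projections $Q_N:\ell_1\to\ell_1^N$ defined by
$$Q_Ne_n=e_n\quad(n\leq N),\qquad Q_Ne_n=\sum_{m<n}a_{nm}Q_Ne_m\quad(n>N)$$
are all $w^*$-continuous.
\end{lemma}

\begin{proof}
Let $E\subset X$ be finite-dimensional and let $\ep>0$. By compactness in $E^*$, for all large $N$ the sets
$$\phi(f)=\overline{\{g\in B_{\ell_1^N}:\|(g-f)|_E\|<\ep\}},\qquad f\in B_{X^*},$$
are nonempty. This map satisfies the hypotheses of Theorem \ref{selection}, and the identity is a selection on $B_{\ell_1^N}$. So there is a contractive projection $U$ on $X$ with $U^*X^*=\ell_1^N$ and $\|Ux-x\|\leq\ep\|x\|$ for $x\in E$.

Choose inductively integers $N_1<N_2<\cdots$ and contractive projections $U_k$ on $X$ such that $U_k^*X^*=\ell_1^{N_k}$ and $\|U_{k+1}U_k-U_k\|\leq2^{-k}$. The limits
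$$R_k=\lim_lU_k^*U_{k+1}^*\cdots U_l^*$$
exist in operator norm. Each $R_k$ is a $w^*$-continuous contractive projection onto $\ell_1^{N_k}$. For $l>k$ we have $R_k=U_k^*\cdots U_{l-1}^*R_l$, and hence $R_kR_l=R_k$. Put $N_0=0$ and $R_0=0$, and define $a_{nm}$ by
$$\sum_ma_{nm}e_m=R_le_n\qquad(N_l<n\leq N_{l+1}).$$

Fix $N$ and take $k$ with $N\leq N_k$. We check by induction on $n$ that $Q_Ne_n=Q_NR_ke_n$. This is clear for $n\leq N_k$. If $N_l<n\leq N_{l+1}$ with $l\geq k$, then $R_le_n$ is supported below $n$, so
$$Q_Ne_n=Q_NR_le_n=Q_NR_kR_le_n=Q_NR_ke_n.$$
Thus $Q_N=Q_NR_k$, which is $w^*$-continuous.
\end{proof}

We fix such a matrix. A \emph{path} is a nonempty finite subset of $\N$. Let $\cP$ be the set of all paths and let $\cP_n$ be the set of those with maximum $n$. We write $s\sqsubseteq t$ when $s$ is an initial segment of $t$, and this order makes $\cP$ a forest. For $t=\{n_0<\cdots<n_p\}$ put
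$$a(t)=\prod_{i=1}^pa_{n_in_{i-1}},\qquad w(t)=\Big(1-\sum_m|a_{n_0m}|\Big)a(t).$$

Consider the walk which, from the state $l$, jumps to $m<l$ with probability $|a_{lm}|$, and stops with the remaining probability. If it starts at $n$, the set of visited states is a random element of $\cP_n$. Its law $\Prob_n$ is given by $\Prob_n(\{t\})=|w(t)|$ for $t\in\cP_n$. Note that the walk runs through a path in decreasing order, so it reveals the initial segments last.

Iterating the definition of $Q_N$ gives, for $k\leq N$,
$$(Q_Ne_n)(k)=\sum\{a(u):u\in\cP_n,\ u\cap[1,N]=\{k\}\}.$$
The modulus of this sum is at most the probability that the walk enters $[1,N]$ at $k$. Therefore
\begin{equation}\label{skip}
\sum_{k\leq N'}|(Q_Ne_n)(k)|\leq\Prob_n\big(\{t:t\cap(N',N]=\emptyset\}\big)\qquad(N'\leq N).
\end{equation}
By Lemma \ref{matrix}, the formula $x_k(f)=(Q_kf)(k)$ defines an element $x_k$ of $X$. It satisfies
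\begin{equation}\label{cylinder}
x_k(e_n)=\sum_{u\in\cP_n,\ \min u=k}a(u),\qquad \sum_{t\in\cP_n,\ s\sqsubseteq t}w(t)=w(s)\,x_{\max s}(e_n)\quad(s\in\cP).
\end{equation}

We now look for sets of paths which have large probability and contain no infinite chain. They are not required to be closed under initial segments.

\begin{definition}
Let $\zeta$ be an ordinal. A set $D\subset B_{X^*}$ is \emph{$\zeta$-small} if for every $\delta>0$ there is $G\subset\cP$ with $o(G)<\omega^\zeta$ such that $\Prob_m(G)\geq1-\delta$ whenever $e_m\in D$.
\end{definition}

By Lemma \ref{height}, finite unions of $\zeta$-small sets are $\zeta$-small. The next lemma allows us to keep an estimate of this kind after conditioning on an event, even when the event is unlikely.

\begin{lemma}\label{conditioning}
Let $N_0<k$ be integers and let $A=\{t\in\cP:k\in t,\ t\cap(N_0,k)=\emptyset\}$. Let $G\subset\cP$ satisfy $o(G)<\omega^\zeta$, and let $\eta,\delta>0$. Then there is $G'\subset A$ with $o(G')<\omega^{\zeta+1}$ such that
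$$\Prob_m(A\setminus G')\leq(1+\eta)\,\Prob_m(A)\,\Prob_m(\cP\setminus G)+\delta\qquad\text{for every }m.$$
\end{lemma}

\begin{proof}
Put $p(l)=\Prob_l(A)$ and $\theta=\eta\delta/2$. Define the \emph{marks} of a path $t\in A$ as follows. The first one is $k$. If $l$ is a mark, the next one is the least $l'\in t$ with $l'>l$ and $|p(l')-p(l)|\geq\theta$, if there is any. Let $\ell(t)$ be the last mark. Then
\begin{equation}\label{flat}
|p(l)-p(\max t)|<2\theta\qquad(l\in t,\ l\geq\ell(t)).
\end{equation}

Start the walk at $m$. The conditional probabilities of $A$, given the first steps of the walk, form a martingale with values in $[0,1]$. Its value is $p(l)$ when the walk is at a state $l\geq k$. Between two consecutive marks it crosses one of the intervals $[i\theta/2,(i+1)\theta/2]$, $0\leq i\leq2/\theta$. By Doob's upcrossing inequality, the expected total number of these crossings is bounded in terms of $\theta$ alone. So there is $R$, independent of $m$, such that
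$$\Prob_m(\{t\in A:t\text{ has more than }R\text{ marks}\})\leq\delta.$$

Say that $t$ is \emph{lost at} $l\in t$ if no $u\in G$ satisfies $u\cap[l,\infty)=t\cap[l,\infty)$. Define
$$G'=\{t\in A:t\text{ has at most }R\text{ marks and is not lost at }\ell(t)\}.$$

We first estimate the height. Fix $l$. The set $\{t\in G':\ell(t)=l\}$ is a finite union of sets on each of which $t\cap[1,l)$ is constant and, for a fixed $v\subset[1,l)$, the map $t\mapsto v\cup(t\cap[l,\infty))$ takes values in $G$. By Lemma \ref{height} its height is less than $\omega^\zeta$. Two comparable paths with the same number of marks have the same last mark. Hence the paths of $G'$ with a given number of marks form a set of height at most $\omega^\zeta$, and so $o(G')<\omega^{\zeta+1}$.

For the probability estimate we may assume that $p(m)>\delta$. Let $B$ be the event that the walk reaches a state $l\geq k$ at which it is lost, and that the first such state satisfies $p(l)\leq(1+\eta)p(m)$. Being lost at $l$ depends only on the walk up to its visit to $l$, and it implies $t\notin G$. The Markov property at the first such state gives
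$$\Prob_m(A\cap B)\leq(1+\eta)p(m)\Prob_m(B)\leq(1+\eta)p(m)\Prob_m(\cP\setminus G).$$
Let $t\in\cP_m\cap(A\setminus G')$ have at most $R$ marks. Then $t$ is lost at $\ell(t)$, so the first state $l$ at which the walk is lost satisfies $l\geq\ell(t)$. By \eqref{flat} we get $p(l)<p(m)+\eta\delta\leq(1+\eta)p(m)$. Thus $t\in B$, and the estimate follows.
\end{proof}

The following proposition is the main step. Near a nonzero functional which is about to be removed by the Szlenk derivation, the walk has a definite probability of skipping a long interval. On that event an inductive hypothesis applies. On its complement Lemma \ref{conditioning} applies, and the error is reduced by a fixed factor.

\begin{proposition}\label{small}
Every $w^*$-compact set $D\subset B_{X^*}\setminus\{0\}$ is $(\omega\cdot\Sz(X))$-small.
\end{proposition}

\begin{proof}
The norm is $w^*$-lower semicontinuous, so it is bounded away from zero on $D$. It is therefore enough to fix $0<\eta<1/4$, write $K_\xi=K_\xi^\eta$, and prove the following by induction on $\xi$:
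\begin{quote}
every $w^*$-compact set $D\subset\{f\in B_{X^*}:\|f\|>4\eta\}$ which is disjoint from $K_\xi$ is $(\omega\cdot\xi)$-small.
\end{quote}
For $\xi=0$ the set $D$ is empty. If $\xi$ is a limit ordinal, then by compactness $D$ is disjoint from an earlier derived set.

Assume the statement for $\xi$, and let $D\cap K_{\xi+1}=\emptyset$. By compactness it suffices to find, for each $f_0\in D$, a neighborhood of $f_0$ in $D$ which is $(\omega\cdot\xi+\omega)$-small. If $f_0\notin K_\xi$, the inductive hypothesis provides one. So let $f_0\in K_\xi$, and take a $w^*$-compact neighborhood $W$ of $f_0$ in $D$ with $\diam(W\cap K_\xi)\leq\eta$.

Choose $N_0$ and $g\in\ell_1^{N_0}$ with $\|f_0-g\|\leq\eta/2$. For $f\in W\cap K_\xi$ and $N>N_0$ we have $\|Q_Nf-g\|\leq\|f-g\|\leq3\eta/2$. Hence
$$\sum_{k\leq N_0}|(Q_Nf)(k)|\geq\|g\|-\frac{3\eta}2>2\eta.$$
It follows that the $w^*$-compact sets
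$$W_N=\Big\{f\in W:\sum_{k\leq N_0}|(Q_Nf)(k)|\leq\eta\Big\}\qquad(N>N_0)$$
are disjoint from $K_\xi$. So they are $(\omega\cdot\xi)$-small.

Let $M=\{m>N_0:e_m\in W\}$. We claim that for every integer $i\geq0$ and every $\delta>0$ there is $G\subset\cP$ such that
\begin{equation}\label{claim}
o(G)<\omega^{\omega\cdot\xi+2i},\qquad\Prob_m(\cP\setminus G)\leq(1-\eta^2)^i+\delta\quad(m\in M).
\end{equation}
For $i=0$ take $G=\emptyset$. Suppose that $G$ satisfies \eqref{claim}. For $k>N_0$, let $A_k$ be the set of paths whose least element greater than $N_0$ is $k$. Lemma \ref{conditioning} gives sets $G_k\subset A_k$ with $o(G_k)<\omega^{\omega\cdot\xi+2i+1}$ and
$$\Prob_m(A_k\setminus G_k)\leq(1+\eta)\Prob_m(A_k)\Prob_m(\cP\setminus G)+2^{-k}\delta.$$
For $N>N_0$, choose $H_N\subset\cP$ with $o(H_N)<\omega^{\omega\cdot\xi}$ and $\Prob_m(H_N)\geq1-\delta$ whenever $e_m\in W_N$. Put
$$G^*=\bigcup_{k>N_0}\Big(G_k\cup\Big(A_k\cap\bigcup_{N_0<N\leq k}H_N\Big)\Big).$$
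Paths in different sets $A_k$ are incomparable, so Lemma \ref{height} gives $o(G^*)\leq\omega^{\omega\cdot\xi+2i+1}$.

Fix $m\in M$. Since $Q_me_m=e_m$, we have $e_m\in W_m$. Let $N>N_0$ be the least integer with $e_m\in W_N$. Then
$$\sum_{N_0<k<N}\Prob_m(A_k)\leq1-\eta.$$
Indeed, either the sum is empty, or $e_m\notin W_{N-1}$ and \eqref{skip} applies. Moreover, a path which lies in $A_k\setminus G^*$ for some $k\geq N$ does not belong to $H_N$. Consequently
$$\begin{aligned}\Prob_m(\cP\setminus G^*)&\leq\Prob_m(\cP\setminus H_N)+\sum_{N_0<k<N}\Prob_m(A_k\setminus G_k)\\&\leq2\delta+(1-\eta^2)\Prob_m(\cP\setminus G)\leq(1-\eta^2)^{i+1}+3\delta.\end{aligned}$$
As $\delta$ is arbitrary, the claim holds for $i+1$.

Finally take $i$ large in \eqref{claim}, and add to $G$ the finitely many paths contained in $[1,N_0]$. This shows that $W$ is $(\omega\cdot\xi+\omega)$-small.
\end{proof}

The proposition gives no information near $0$, where the signs of the $a_{nm}$ may produce cancellations that the walk does not see. We will take advantage of these cancellations. Put
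$$F_k=\{m>k:|x_k(e_m)|<2^{-k}\}.$$
Define the \emph{checkpoints} of a path $t$ as follows. The first one is $\min t$. If $k$ is a checkpoint, the next one is $\min(t\cap F_k)$, provided that this set is nonempty. The checkpoints of an initial segment $s$ of $t$ are the checkpoints of $t$ which lie in $s$. Let $\mathcal C$ be the set of paths whose maximum is a checkpoint.

\begin{lemma}\label{checkpoints}
For every $n$ we have $\sum_{s\in\mathcal C}|w(s)|\,|x_{\max s}(e_n)|\leq2$.
\end{lemma}

\begin{proof}
In the first sum of \eqref{cylinder}, group the paths $u$ that meet $F_k$ according to $m=\max(u\cap F_k)$. Their total contribution is
$$\sum_{m\in F_k}x_k(e_m)\sum\{a(v):v\in\cP_n,\ \min v=m,\ v\cap F_k=\{m\}\}.$$
The modulus of the inner sum is at most the probability that the walk from $n$ first meets $F_k$ at $m$. So this contribution has modulus at most $2^{-k}$, and
$$|x_k(e_n)|\leq2^{-k}+\sum\{|a(u)|:u\in\cP_n,\ \min u=k,\ u\cap F_k=\emptyset\}.$$
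Multiply by $|w(s)|$ and sum over $s\in\mathcal C\cap\cP_k$ and over $k$. The first terms add up to at most $\sum_k2^{-k}=1$. In the remaining terms $|w(s)a(u)|=|w(t)|$, where $t=s\cup u\in\cP_n$ and $k$ is the last checkpoint of $t$. Each $t\in\cP_n$ occurs exactly once, so these terms add up to $1$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $X$ be a real or complex Banach space whose dual is isometric to $\ell_1$, and consider the countable ordinal
$$\alpha=\omega^{\omega^{\omega\cdot\Sz(X)+1}}.$$
Then, for every $\ep>0$, $X$ is $(1+\ep)$-isomorphic to a quotient of $C([0,\alpha])$.
\end{theorem}

\begin{proof}
Put $\zeta=\omega\cdot\Sz(X)$, fix an integer $L>4$, and let $\delta=1/L$.

\emph{The good paths.} By Proposition \ref{small}, for every $k$ there is $G_k\subset\cP$ with $o(G_k)<\omega^\zeta$ such that
$$\Prob_m(G_k)\geq1-2^{-k}\delta\qquad\text{whenever }|x_k(e_m)|\geq2^{-k}.$$
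Call a path $t$ \emph{good} if $t\in G_k$, where $k$ is the last checkpoint of $t$. Let $G$ be the set of good paths. If $k$ is the last checkpoint of some $t\in\cP_m$, then $|x_k(e_m)|\geq2^{-k}$, because $m\notin F_k$ and $x_k(e_k)=1$. Summing over these $k$ gives
\begin{equation}\label{good}
\Prob_m(G)\geq1-\delta\qquad\text{for every }m.
\end{equation}

\emph{The countable space.} Let $c(t)$ be the number of checkpoints of $t$. For $r\in\{0,\dots,L-1\}$, define the \emph{$r$-level} of $t$ as $\lfloor(c(t)+r)/L\rfloor$. Order the set $\Lambda=\{0,\dots,L-1\}\times G$ by declaring that $(r,s)\preceq(r',t)$ when $r=r'$, $s\sqsubseteq t$, and $s$ and $t$ have the same $r$-level. Then $\Lambda$ is a countable forest.

Split $\Lambda$ into $L^2$ classes according to $r$ and to the residue of $c(t)$ modulo $L$. Two comparable elements of one class have the same value of $c$, and hence the same last checkpoint. By Lemma \ref{height} each class has height at most $\omega^\zeta$, and so $o(\Lambda)<\omega^{\zeta+1}$.

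The downward closed chains of $\Lambda$ form a closed subset of $\{0,1\}^\Lambda$. All of them are finite, so we may identify the nonempty ones with their largest elements. In this way $\Lambda$ becomes a countable locally compact space in which the cones $V_\lambda=\{\mu:\lambda\preceq\mu\}$ are compact and open. Two cones are either nested or disjoint. By the Stone--Weierstrass theorem, their indicator functions span a dense subspace of $C_0(\Lambda)$.

\emph{The operator.} Given $t\in\cP$ and $r$, classify the good initial segments of $t$ by their $r$-level. Let $\Pi_r(t)$ consist of the longest member of each nonempty class. Define $\nu_n\in\ell_1(\Lambda)=C_0(\Lambda)^*$ by
\begin{equation}\label{measure}
\nu_n=\frac1L\sum_{r=0}^{L-1}\ \sum_{t\in\cP_n}w(t)\sum_{s\in\Pi_r(t)}\delta_{(r,s)}.
\end{equation}
We claim that $\|\nu_n\|\leq1+2\delta$. For given $r$ and $t$, at most one $s\in\Pi_r(t)$ has the same $r$-level as $t$. These terms of \eqref{measure} have total norm at most $1$.

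To handle the other terms, call $\sigma\in\cP$ an \emph{$r$-cut} if $\sigma^-=\sigma\setminus\{\max\sigma\}$ is nonempty and has smaller $r$-level than $\sigma$. In that case $\sigma\in\mathcal C$ and $L$ divides $c(\sigma)+r$, so $\sigma$ determines $r$. Let $\pi(\sigma)$ be the longest good initial segment of $\sigma^-$ with the same $r$-level as $\sigma^-$, if there is one. The members of $\Pi_r(t)$ whose level is less than that of $t$ are exactly the paths $\pi(\sigma)$, where $\sigma\sqsubseteq t$ is an $r$-cut, and each of them arises once. By \eqref{cylinder}, the corresponding terms of \eqref{measure} add up to
$$\frac1L\sum_{r=0}^{L-1}\ \sum_{\sigma}w(\sigma)\,x_{\max\sigma}(e_n)\,\delta_{(r,\pi(\sigma))},$$
where $\sigma$ runs over the $r$-cuts for which $\pi(\sigma)$ exists. By Lemma \ref{checkpoints} this has norm at most $2/L$, which proves the claim.

Thus $TF=(\nu_n(F))_n$ defines an operator $T:C_0(\Lambda)\to\ell_\infty$ with $\|T\|\leq1+2\delta$. Let $(r,s)\in\Lambda$. The cone $V_{(r,s)}$ contains exactly one point of $\{r\}\times\Pi_r(t)$ if $s\sqsubseteq t$, and none otherwise. By \eqref{cylinder},
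$$T\mathbf 1_{V_{(r,s)}}=\frac{w(s)}L\,x_{\max s}\in X.$$
So $T$ maps $C_0(\Lambda)$ into $X$, and $T^*e_n=\nu_n$.

\emph{The lower estimate.} The sets $Z_n=\{0,\dots,L-1\}\times(G\cap\cP_n)$ are pairwise disjoint, and $\nu_n(\{(r,t)\})=w(t)/L$ for $(r,t)\in Z_n$. By \eqref{good} we have $|\nu_n|(Z_n)\geq1-\delta$, and therefore $|\nu_n|(\Lambda\setminus Z_n)\leq3\delta$. For every $f\in\ell_1$ we obtain
$$(1-4\delta)\|f\|\leq\Big\|\sum_nf(n)\nu_n\Big\|=\|T^*f\|\leq(1+2\delta)\|f\|.$$
Hence $T$ is onto, and $X$ is $\frac{1+2\delta}{1-4\delta}$-isomorphic to $C_0(\Lambda)/\ker T$. This constant is less than $1+\ep$ when $L$ is large.

It remains to see that $C_0(\Lambda)$ is an isometric quotient of $C([0,\alpha])$. Let $\varphi:\Lambda\to[0,o(\Lambda))$ be strictly decreasing. Every point of the neighborhood $V_\lambda$ other than $\lambda$ has a smaller value of $\varphi$. By induction, $\lambda$ is not in the Cantor--Bendixson derivative of order $\varphi(\lambda)+1$. So the one-point compactification $K$ of $\Lambda\times\{0,1\}$ has empty derivative of order $o(\Lambda)+1<\omega^{\zeta+1}$. By the Mazurkiewicz--Sierpi\'nski theorem, $K$ is homeomorphic to $[0,\beta]$ for some $\beta<\alpha$. The restriction from $C([0,\alpha])$ to $C(K)$ and the operator $F\mapsto\frac12(F(\cdot,0)-F(\cdot,1))$ from $C(K)$ to $C_0(\Lambda)$ both map the unit ball onto the unit ball.
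\end{proof}

By \cite{Al1}, the theorem fails for $\ep=0$. It also fails if $X^*$ is only isomorphic to $\ell_1$. Indeed, there are such spaces without copies of $c_0$ \cite{BD}, and every operator from a $C(K)$ space into one of them is weakly compact (see \cite{Ro}).

Together with \cite{LM}, the theorem describes weak stability in separable $L_1$ preduals in terms of the original examples.

\begin{corollary}\label{equivalence}
For a separable $L_1$ predual $X$, the following are equivalent:
\begin{enumerate}
\item[i)] $X$ has a weak stable unit ball.
\item[ii)] $X$ is purely atomic.
\item[iii)] There is a countable compact space $K$ such that, for every $\ep>0$, $X$ is $(1+\ep)$-isomorphic to a quotient of $C(K)$.
\item[iv)] $X$ is isomorphic to a quotient of $C(K)$ for some scattered compact space $K$.
\end{enumerate}
\end{corollary}

\begin{proof}
The equivalence of i) and ii) is \cite[Theorem 2.3]{LM}. Assertion ii) holds exactly when $X^*$ has the Radon--Nikod\'ym property, that is, when $X$ is Asplund. This gives iv) $\Rightarrow$ ii). It also shows that under ii) the dual $X^*$ is separable. Then iii) follows from Theorem \ref{main}, the finite-dimensional case being trivial. Finally, iii) $\Rightarrow$ iv) is obvious.
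\end{proof}

The Szlenk index does not increase on passing to quotients, so the bound on $\alpha$ has the following consequence.

\begin{corollary}\label{family}
The members of a family of isometric preduals of $\ell_1$ are all isomorphic to quotients of a single space $C(K)$, with $K$ countable and compact, if, and only if, their Szlenk indices are bounded by a countable ordinal.
\end{corollary}

\section{The nonseparable case}

The random walk of Section 2 uses the linear order of $\N$. In a large space many projections have to be handled at once, and this produces an obstruction. Its source is the classical fact that three signs cannot be pairwise opposite, although the three corresponding two-dimensional distributions are consistent (see Vorob'ev \cite{Vo}). We turn this fact into an inequality which can be tensorized. Scalars are real until the last paragraph of the proof of Theorem \ref{nonseparable}.

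Let $I=\{1,2,3\}$. To each $B\subset I$ we associate a finite set $S_B$. The sets $S_\emptyset$ and $S_I$ have one point, denoted by $*$. We put $S_{\{i\}}=\{-1,1\}$, and $S_{\{i,k\}}$ is the set of the two maps $s:\{i,k\}\to\{-1,1\}$ with $s(i)=-s(k)$.

For $B\subset A\subset I$ define $\rho_{AB}:\ell_1(S_A)\to\ell_1(S_B)$ as follows. If $A\neq I$, it sends $\delta_s$ to $\delta_{s|B}$. If $A=I$, it sends $\delta_*$ to the uniform probability on $S_B$. These maps take probabilities to probabilities, and $\rho_{BC}\rho_{AB}=\rho_{AC}$. Let $v_i=\frac12(\delta_1-\delta_{-1})\in\ell_1(S_{\{i\}})$.

\begin{lemma}\label{triangle}
Let $(\Sigma_B)_{B\subset I}$ be $\sigma$-algebras on a set, increasing with $B$. Let $j_B$ be linear maps from $\ell_1(S_B)$ to the finite signed measures on $\Sigma_B$, and assume that $(j_Av)|_{\Sigma_B}=j_B\rho_{AB}v$ whenever $B\subset A$. Then
$$2\|j_\emptyset\delta_*\|+\sum_{i=1}^3\|j_{\{i\}}v_i\|\leq\|j_I\delta_*\|+\frac12\sum_{|B|=2}\ \sum_{s\in S_B}\|j_B\delta_s\|.$$
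\end{lemma}

\begin{proof}
Multiplying all the measures by a $\Sigma_\emptyset$-measurable sign preserves the hypotheses and all the norms. So we may assume that $j_\emptyset\delta_*\geq0$. Then every $j_B\delta_s$ has total mass $a=\|j_\emptyset\delta_*\|$. Put $\mu=j_I\delta_*$ and $d_i=\|j_{\{i\}}v_i\|$. Choose $\Sigma_{\{i\}}$-measurable functions $f_i$ with values $\pm1$ such that $(j_{\{i\}}v_i)(f_i)=d_i$.

Let $B=\{i,k\}$, and let $\lambda_\pm=j_B\delta_s$, where $s(i)=\pm1$. The functions $g_\pm=\frac12(1\pm(f_i-f_k)+f_if_k)$ take only the values $\pm1$. The measure $\frac12(\lambda_++\lambda_-)$ is the restriction of $\mu$. The measure $\frac12(\lambda_+-\lambda_-)$ restricts to $j_{\{i\}}v_i$ on $\Sigma_{\{i\}}$ and to $-j_{\{k\}}v_k$ on $\Sigma_{\{k\}}$. Therefore
$$\frac{\|\lambda_+\|+\|\lambda_-\|}2\geq\frac{\lambda_+(g_+)+\lambda_-(g_-)}2=\frac{a+d_i+d_k+\mu(f_if_k)}2.$$
The function $\frac12(1-f_1f_2-f_1f_3-f_2f_3)$ also takes only the values $\pm1$, so
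$$\|\mu\|\geq\frac12\Big(a-\sum_{i<k}\mu(f_if_k)\Big).$$
Adding these four inequalities gives the result.
\end{proof}

The weights on the left of this inequality add up to $5$, and those on the right add up to $4$. To find the configuration of the lemma inside an arbitrary quotient map we use Kuratowski's free set argument \cite{Ku}. Arguments of this type at $\aleph_\omega$ have been applied to $C(K)$ spaces before; see for instance \cite{BM}.

\begin{theorem}\label{nonseparable}
There is a purely atomic $L_1$ predual of density $\aleph_\omega$, real or complex, which is not isomorphic to a quotient of $C(K)$ for any compact space $K$.
\end{theorem}

\begin{proof}
Fix $L\in\N$, and put $\kappa=\aleph_\omega$ and $J=\{1,\dots,L\}\times I$. For $A\subset J$ with sections $A_1,\dots,A_L\subset I$, let $S_A=\prod_lS_{A_l}$. For $B\subset A$ let $\rho_{AB}=\bigotimes_l\rho_{A_lB_l}$. In what follows $p$ and $q$ denote partial maps from $J$ to $\kappa$. Let
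$$\Gamma=\{(p,s):s\in S_{\dom p}\}.$$
For $v\in\ell_1(S_{\dom p})$, let $v^p$ be its copy in $\ell_1(\Gamma)$ supported on $\{p\}\times S_{\dom p}$. For $\varphi\in\ell_\infty(S_{\dom q})$ define $x_{q,\varphi}\in\ell_\infty(\Gamma)$ by
$$\langle v^p,x_{q,\varphi}\rangle=\begin{cases}\langle\rho_{\dom p,\dom q}\,v,\varphi\rangle&\text{if }q\subset p,\\0&\text{otherwise.}\end{cases}$$
Let $X_L$ be the closed span of these vectors. For $E\subset\kappa$, let $X_L(E)$ be the closed span of those with $\ran q\subset E$, and let $p_E$ be the restriction of $p$ to $p^{-1}(E)$. Testing on the generators we get
\begin{equation}\label{reduce}
\langle v^p,x\rangle=\langle(\rho_{\dom p,\dom p_E}\,v)^{p_E},x\rangle\qquad(x\in X_L(E)).
\end{equation}

We first check that $X_L^*=\ell_1(\Gamma)$. For finite $E$, consider the restriction map from $X_L(E)$ to $\ell_\infty(\{(p,s):\ran p\subset E\})$. It is isometric by \eqref{reduce}, and it is onto because the generators are triangular with respect to inclusion. Hence $\ell_1(\Gamma)$ embeds isometrically in $X_L^*$.

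For $A\subset J$ and $s\in S_A$, let $Z_{A,s}$ be the set of those $p$ with $\dom p\subset A$. We identify it with the power $(\kappa\cup\{\infty\})^A$ of the one-point compactification of the discrete set $\kappa$. For $x\in X_L$, the function
$$p\longmapsto\langle(\rho_{A,\dom p}\,\delta_s)^p,x\rangle$$
is continuous on $Z_{A,s}$, because for $x=x_{q,\varphi}$ it is a multiple of the indicator of the clopen set $\{p:q\subset p\}$. This embeds $X_L$ isometrically in $C(Z)$, where $Z$ is the disjoint union of the spaces $Z_{A,s}$. The compact space $Z$ is scattered, so $C(Z)^*=\ell_1(Z)$. Each point of $Z$ acts on $X_L$ as an element of $B_{\ell_1(\Gamma)}$. The Hahn--Banach theorem now gives $X_L^*=\ell_1(\Gamma)$.

Next let $T:C(K)\to X_L$ satisfy $c\|f\|\leq\|T^*f\|\leq\|f\|$ for all $f\in\ell_1(\Gamma)$. We claim that
\begin{equation}\label{decay}
c\leq(4/5)^L.
\end{equation}
By induction on $|\dom q|$, choose separable closed unital subalgebras $\mathcal A_q$ of $C(K)$, increasing with $q$, such that $\mathcal A_q$ norms all the measures $T^*v^q$. As $T\mathcal A_q$ is separable, there is a countable set $E(q)\supset\ran q$ with $T\mathcal A_q\subset X_L(E(q))$.

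There is an injective map $p:J\to\kappa$ such that
\begin{equation}\label{free}
E(q)\cap\ran p=\ran q\qquad\text{for every }q\subset p.
\end{equation}
To see this, identify $J$ with $\{1,\dots,d\}$ and take disjoint sets $W_i\subset\kappa$ with $|W_i|=\aleph_i$. Choose $p(d),p(d-1),\dots,p(1)$ in this order. At step $i$, take $p(i)\in W_i$ outside all the sets $E(q)$ with
$$\ran q\subset W_1\cup\dots\cup W_{i-1}\cup\{p(i+1),\dots,p(d)\}.$$
This excludes at most $\aleph_{i-1}$ points, and it gives \eqref{free}.

For $B\subset J$, let $\Sigma_B$ be the $\sigma$-algebra on $K$ generated by $\mathcal A_{p|B}$. For $v\in\ell_1(S_B)$, let $j_Bv$ be the restriction of $T^*v^{p|B}$ to $\Sigma_B$. Then $c\|v\|\leq\|j_Bv\|\leq\|v\|$. If $B\subset A$ and $v\in\ell_1(S_A)$, then \eqref{reduce} and \eqref{free} show that $j_Av$ and $j_B\rho_{AB}v$ agree on the algebra $\mathcal A_{p|B}$. Hence they agree on $\Sigma_B$.

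Let $Y_1,\dots,Y_L,Y_1',\dots,Y_L'$ be independent random elements of the disjoint union of the spaces $\ell_1(S_B)$, $B\subset I$, with the following laws. The element $Y_l$ equals $\delta_*\in\ell_1(S_\emptyset)$ with probability $2/5$, and each $v_i$ with probability $1/5$. The element $Y_l'$ equals $\delta_*\in\ell_1(S_I)$ with probability $1/4$, and each $\delta_s$ with $s\in S_B$, $|B|=2$, with probability $1/8$. A tensor product of $L$ such elements is a norm one vector of some $\ell_1(S_B)$ with $B\subset J$, and we write $j$ for the corresponding map $j_B$.

When all factors but one are fixed, the hypotheses of Lemma \ref{triangle} hold in the remaining factor. Applying the lemma to the factors one at a time, we get
$$c\leq\E\|j(Y_1\otimes\dots\otimes Y_L)\|\leq(4/5)^L\,\E\|j(Y'_1\otimes\dots\otimes Y'_L)\|\leq(4/5)^L.$$
This proves \eqref{decay}.

Finally let $X=(\bigoplus_LX_L)_{c_0}$. It is a purely atomic $L_1$ predual of density $\aleph_\omega$. A surjection from $C(K)$ onto $X$ would yield operators $T$ as above, for every $L$, with the same constant $c>0$. This contradicts \eqref{decay}. For complex scalars, take complex spans of the same generators. The computation of the dual is unchanged. A surjection from a complex $C(K)$ space onto this space would give, on taking real parts, a surjection from the real space $C(K\times\{0,1\})$ onto $X$.
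\end{proof}

This space has a weak stable unit ball by \cite[Theorem 2.3]{LM}, and the proof shows that it embeds isometrically in a scattered $C(K)$ space. We do not know the least possible density of such an example.

\section{Relationship with the Szlenk index}

One might hope to choose $\alpha$ in Theorem \ref{main} so that $C([0,\alpha])$ and $X$ have the same Szlenk index. If $\Sz(C([0,\alpha]))=\omega$, then $C([0,\alpha])$ is isomorphic to $c_0$ (see \cite{Ro}), so the next result rules this out. For isomorphic preduals of $\ell_1$ the same phenomenon was found by Alspach \cite{Al2}.

\begin{proposition}\label{example}
There is a real isometric predual $X$ of $\ell_1$ with $\Sz(X)=\omega$ which is not isomorphic to a quotient of $c_0$.
\end{proposition}

\begin{proof}
We define recursively a countable set $\Gamma$, together with an interval $[b(\sigma),l(\sigma)]$ of $\N$ for each $\sigma\in\Gamma$. Every $n\in\N$ belongs to $\Gamma$, with interval $[n,n]$. If $\sigma_0,\sigma_1\in\Gamma$ satisfy $l(\sigma_0)<b(\sigma_1)$, and $n>l(\sigma_1)$, then $(\sigma_0,\sigma_1,n)$ belongs to $\Gamma$, with interval $[b(\sigma_0),n]$. The sets $\Gamma_N=\{\sigma:l(\sigma)\leq N\}$ are finite.

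Consider the walk which jumps from $(\sigma_0,\sigma_1,n)$ to $\sigma_0$ or $\sigma_1$ with equal probabilities, and stops at the elements of $\N$. Let $x_\sigma(\tau)$ be the probability that the walk from $\tau$ visits $\sigma$, and let $X$ be the closed span of the $x_\sigma$ in $\ell_\infty(\Gamma)$. For $y\in X$, let $(P_Ny)(\tau)$ be the expected value of $y$ at the first visit to $\Gamma_N$, with value $0$ if there is no such visit. The $P_N$ are contractive projections onto the spans of $\{x_\sigma:\sigma\in\Gamma_N\}$, and they define a monotone finite-dimensional decomposition of $X$. The range of $P_N^*$ is spanned by the evaluations at $\Gamma_N$, and it is canonically isometric to $\ell_1(\Gamma_N)$.

Let $N_0<\dots<N_R$, and let $y_i\in(P_{N_i}-P_{N_{i-1}})X$ have norm at most $1$. Then $|y_i(\tau)|$ is at most the probability that the walk from $\tau$ visits $\Gamma_{N_i}\setminus\Gamma_{N_{i-1}}$. The walk can jump from a state $\sigma$ in one of these sets into another one only if $b(\sigma)\leq N_i<l(\sigma)$ for some $1\leq i<R$. The possible states after $d$ jumps have pairwise disjoint intervals, and each has probability $2^{-d}$. Therefore
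\begin{equation}\label{log}
\Big\|\sum_{i=1}^Ry_i\Big\|\leq1+\sum_{d\geq0}\min\{1,R2^{-d}\}\leq\log_2R+4.
\end{equation}
In particular the decomposition is shrinking, and so $X^*=\ell_1(\Gamma)$. If $K_R^\eta\neq\emptyset$, the usual gliding hump argument gives blocks $y_1,\dots,y_R$ as above and $f\in B_{X^*}$ with $f(y_i)>\eta/6$ for every $i$. By \eqref{log} this bounds $R$ in terms of $\eta$. Thus $\Sz(X)=\omega$.

Suppose that $X$ is isomorphic to a quotient of $c_0$. Every quotient of $c_0$ embeds in $c_0$ \cite{JZ2}. So $X$ has an equivalent norm $|\cdot|\leq\|\cdot\|$ such that $\limsup_n|y+z_n|\leq\max\{|y|,1\}$ for every $y\in X$ and every weakly null sequence $(z_n)$ in $B_X$.

Given $D$, build in $\Gamma$ a complete binary tree of depth $D$, always constructing first the left subtree, then the right subtree, and then the root. At each step the new element is $n$ or $(\sigma_0,\sigma_1,n)$, where $n$ may be taken as large as we wish, and the corresponding vectors $x_\sigma$ tend weakly to $0$ as $n\to\infty$. So we can arrange that the sum $y$ of the $x_\sigma$ over the tree satisfies $|y|<2$. But $y$ takes the value $D+1$ at the root, which is a contradiction for large $D$.
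\end{proof}

We do not know the optimal value of $\alpha$ in Theorem \ref{main}. In particular, we do not know whether every isometric predual of $\ell_1$ with Szlenk index $\omega$ is isomorphic to a quotient of $C([0,\omega^\omega])$.

\end{document}
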